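\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gb}{\bar{G}}
\newcommand{\QQb}{\bar{\QQ}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
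\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{When is a Galois cover defined over its field of moduli?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with center $C$. For every component of the
Hurwitz space of $G$-covers of the line in which each inertia class
occurs often enough, we determine whether the generic cover is defined
over its field of moduli, and we compute the group of Brauer classes
attached to the obstruction. For Schur covers of simple groups, among
others, the answer is given by the centralizers of the inertia
generators and by $H_3(G,\ZZ)$. On a series of Harbater--Mumford
components we also find the exact index of the obstruction and all its
values over henselian fields. It follows that all $G$-covers over
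$\QQb$ are defined over their fields of moduli if and only if $C$ is a
direct factor of $G$.
\end{abstract}

\maketitle

\section*{Introduction}

Hurwitz spaces translate the regular inverse Galois problem into a
question about rational points. The translation is exact for groups
with trivial center, but not in general. Let $G$ be a finite group with
center $C$. A $k$-rational point of a Hurwitz space for $G$ provides a
$G$-cover $f:Y\to\PP^1$ over $\bar{k}$ which is isomorphic to all its
conjugates; one says that $k$ is a \emph{field of moduli} of $f$. To
realize $G$ over $k$ one needs $k$ to be a \emph{field of definition}.
The difference is measured by a class $\omega\in H^2(k,C)$.

Several sufficient conditions for $\omega=0$ are known. It is enough
that $C$ be a direct factor of $G$, see \cite{CH}, \cite{DD}, or that
$k$ be a $p$-adic field at which $f$ has good reduction, with
$p\nmid|G|$, see \cite{DH}. Wewers \cite{We} showed how to compute the
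residue of $\omega$ for many covers with tame admissible reduction. He
deduced that for $p>5$ there are $\tilde{A}_5$-covers with field of
moduli $\QQ_p$ and no model over $\QQ_p$. These results leave the basic
question open: given $G$ and a topological type of covers, is there an
obstruction or not? In this paper we answer the question for the
generic cover, for all finite groups and all types in which each
inertia class occurs sufficiently often.

\vspace{2ex}
To describe the answer, let $c_1,\ldots,c_s$ be conjugacy classes
generating $G$, and let $Z_i$ be the centralizer of an element of
$c_i$. Let $H$ be a component of the complex Hurwitz space of
$G$-covers with $n_i$ branch points of class $c_i$, and let $\lambda$
be its lifting invariant. We attach to $\lambda$ a subgroup
$K_\lambda\subset C$, defined in terms of the classifying spaces of $G$
and the $Z_i$. Our main result, Theorem \ref{mainthm}, says that if all
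$n_i$ are large, the obstruction of the generic cover gives an exact
sequence
\[
  0\to (C/K_\lambda)^\vee \To C^\vee \To \Br(\CC(H)),
\]
where $^\vee$ denotes the character group. If $K_\lambda\neq1$, the
generic cover is therefore not defined over its field of moduli. If
$K_\lambda=1$, then \emph{every} cover in $H$ is defined over each field
of moduli that contains a certain fixed number field. We also decide
when $H$ carries a Hurwitz family, a problem studied in \cite{CH} and
\cite{DDE}.

Under a mild condition on the Schur multiplier, satisfied by the Schur
cover of every nonabelian simple group, $K_\lambda$ consists of those
$z\in C$ for which
\[
  z\in[G,G],\qquad z^{n_i}\in[Z_i,Z_i]\ \text{ for all } i,
\]
and for which a third invariant, in a quotient of $H_3(G,\ZZ)$,
vanishes (Theorem \ref{explthm}). For instance, the generic
$\SL_2(\ell)$-cover with noncentral inertia classes is defined over its
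field of moduli if and only if some $n_i$ is odd. For $n\geq7$, the
generic $\tilde{A}_n$-cover branched in $3$-cycles never is.

We then ask how large the obstruction can be. For each $G$ we exhibit
components on which, over any henselian field, $\omega$ takes every
value allowed by group theory (Theorem \ref{hmthm}). On these
components, the Brauer class attached to $\chi\in C^\vee$ has index
equal to the greatest common divisor of the degrees of the
representations of $G$ with central character $\chi$ (Theorem
\ref{indexthm}). Finally, we show that the direct factor condition
above is also necessary (Theorem \ref{factorthm}).

\vspace{2ex}
The proofs draw on several sources. Detecting a gerbe by the weights of
line bundles is a familiar method for moduli of bundles on a curve
\cite{DN}, \cite{BH}. We can apply it to Hurwitz spaces thanks to the
homological stability theorems of Landesman and Levy \cite{LL}. They
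compute the stable homology only after inverting $|G/C|$, whereas the
obstruction lives at the primes dividing this number. To reach these
primes we use the rack space \cite{RW}, \cite{FRS}, together with a
classifying space for branched covers whose idea is due to Ellenberg,
Venkatesh and Westerland \cite{EVW} (no result of that withdrawn
preprint is used). Relations between rack spaces and $H_3$ of groups
were studied by Nosaka \cite{No}. The construction over henselian
fields is a twisted form of the Harbater--Mumford degeneration
\cite{Fr}. That covers with a prescribed fiber exist over such fields
is known \cite{Pop}, \cite{CT}, \cite{MB}; we need, in addition, that a
single component serves for all fields and all fibers.

Our results have limits. Theorem \ref{mainthm} requires many branch
points. Being geometric, it does not see constant obstructions such as
the class $(-1,-1)$ found in \cite{We} for a rigid
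$\SL_2(\ell)$-cover, and it yields no new Galois groups over $\QQ$. The
index is determined only on the components of Theorem \ref{hmthm}.

\vspace{2ex}
Section 1 fixes notation and relates the obstruction to equivariant
bundles. Section 2 contains the main theorem and its explicit form.
Section 3 treats henselian fields and the index.


\section{General results}

Section \ref{fod} recalls the definition of the obstruction in terms of
Hurwitz spaces. In Section \ref{weights} we compare its generic and
special values. All fields have characteristic $0$, and homology has
integer coefficients unless others are shown.

\subsection{Hurwitz spaces and the f.o.d.-obstruction} \label{fod}

Put $\Gb:=G/C$. We fix distinct nontrivial conjugacy classes
$c_1,\ldots,c_s$ whose union $c$ generates $G$. We choose $g_i\in c_i$
and write $Z_i$ for its centralizer. For $\n=(n_1,\ldots,n_s)$, let
$\U_\n$ be the space of configurations of distinct points in $\Aff^1$,
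with $n_i$ points of color $i$.

A \emph{pointed $G$-cover} is a connected $G$-cover of $\PP^1$ which is
unramified at $\infty$, together with a point above $\infty$. Such
objects have no automorphisms, and they have a fine moduli scheme over
$\QQ$, see \cite{FV}, \cite{RoW}. Over $\CC$, the part with $n_i$
branch points of class $c_i$ is finite \'etale over $\U_\n$. Its
components correspond to the braid orbits of tuples $\g$ that generate
$G$, have product one, and have $n_i$ entries in $c_i$.

Let $P$ be such a component; it is smooth and affine. Moving the marked
point gives an action of $G$, in which $C$ acts trivially and $\Gb$
freely. This action preserves $P$, because conjugating $\g$ by one of
its entries is the effect of a braid. The quotient $H:=P/\Gb$ is a
component of the Hurwitz space of $G$-covers unramified at $\infty$.
The condition at $\infty$ is harmless, since it can be arranged by a
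change of coordinate over any field of moduli.

A cover $f$ with field of moduli $k$ is a $k$-point of the Hurwitz
space. The fiber $P_f$ over this point is a $\Gb$-torsor over $k$. Let
$\delta:H^1(k,\Gb)\to H^2(k,C)$ be the boundary map. Then
\[
   \omega(f):=\delta(P_f)
\]
is the \emph{f.o.d.-obstruction} of \cite[Section 1.1]{We}, computed
with base point $\infty$. It vanishes if and only if $k$ is a field of
definition of $f$. We write $\omega_H$ for the obstruction at the
generic point of $H$.

Let $\Hu:=[P/G]$ be the Hurwitz stack. Its homotopy type is
$EG\times_GP(\CC)$, and there is a central extension
\begin{equation} \label{pieq}
  1\to C\To\pi_1(\Hu)\To\pi_1(H)\to1,
\end{equation}
the pullback of $G\to\Gb$ along the monodromy of $P\to H$.

\subsection{Weights} \label{weights}

Let $k_0$ be a field over which $P$ is defined and which contains the
values of all characters of $C$. For $k\supset k_0$, a class $\omega\in
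H^2(k,C)$ gives Brauer classes $\omega^\chi\in\Br(k)$, for $\chi\in
C^\vee$. By Hilbert's Theorem 90, $\omega=0$ if and only if all
$\omega^\chi$ vanish.

A $G$-equivariant sheaf on a $\Gb$-scheme has \emph{weight} $\chi$ if
$C$ acts on it through $\chi$. On a $\Gb$-torsor $T$ over $k$, a vector
bundle of weight $\chi$ is a module over a crossed product algebra of
degree $|\Gb|$ and class $\pm\delta(T)^\chi$. Hence the ranks of these
bundles are exactly the multiples of the index of $\delta(T)^\chi$. We
denote by $d(\chi)$ the greatest common divisor of the dimensions of
the $k_0$-linear representations of $G$ on which $C$ acts through
$\chi$.

\begin{lem} \label{weightlem}
Let $\chi\in C^\vee$, and consider $\omega_H$ over $k_0(H)$.
\begin{enumerate}
\item For every field $k\supset k_0$ and every $f\in H(k)$ we have
  \[
    \ind\omega(f)^\chi \;\big|\; \ind\omega_H^\chi \;\big|\; d(\chi).
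  \]
\item We have $\omega_H^\chi=0$ if and only if $P$ carries a line
  bundle of weight $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
A representation $V$ with central character $\chi$ gives a bundle
$V\otimes\OO_P$ of weight $\chi$. This proves the second divisibility.
Over the generic point of $P$ there is a bundle of weight $\chi$ and
rank $\ind\omega_H^\chi$. Extend it to a coherent sheaf $F$ of weight
$\chi$ on $P$. Every such sheaf is a quotient of some $V\otimes\OO_P$,
and $P$ is smooth. So $F$ has a finite resolution by vector bundles of
weight $\chi$. Restricting them to $P_f$, we see that
$\ind\omega(f)^\chi$ divides their ranks, and hence the rank of $F$.
This proves (i). If $F$ has rank one, its double dual is a line bundle
of weight $\chi$. The converse in (ii) is clear.
\end{proof}


\section{Galois covers with many branch points}

In Section \ref{class} we define the group $K_\lambda$. In Section
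\ref{homology} we identify it with the kernel of $C\to H_1(\Hu)$. The
main theorem follows in Section \ref{generic}, and Section
\ref{compute} makes it explicit. The ground field is $\CC$.

\subsection{A classifying space for branched covers} \label{class}

Let $X$ be the double mapping cylinder of
\[
   BG \longleftarrow \coprod_i B(Z_i\times\ZZ) \To \coprod_i BZ_i,
\]
where the left arrow is induced by $(h,m)\mapsto hg_i^m$ and the right
arrow by the projection. Up to homotopy, $X$ arises from $BG$ by
attaching the spaces $BZ_i\times D^2$ along $BZ_i\times S^1$. It is
simply connected, because $c$ generates $G$. We have
$H_j(X,BG)=\bigoplus_iH_{j-2}(Z_i)$, so the homology and homotopy
groups of $X$ are finitely generated. Put
\[
  H_j(G,c):=\coker\Big(\bigoplus_iH_{j-1}(Z_i)\To H_j(G)\Big),
\]
where the $i$th map is the cross product with the loop $g_i$. The
homology sequence of the pair $(X,BG)$ gives exact sequences
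\begin{gather}
  0\to H_2(G,c)\To H_2(X)\To\ZZ^s\To G\ab\to0, \label{h2eq}\\
  0\to H_3(G,c)\To H_3(X)\To\bigoplus_iZ_i\ab. \label{h3eq}
\end{gather}

A \emph{branched torsor} on a space $W$ consists of a closed subspace
$L$ with a product neighborhood $L\times D^2$, and a $G$-torsor on
$W-L$ whose monodromy along the meridians lies in $c$. Over the part of
$L\times\{1\}$ where the monodromy lies in $c_i$, consider the points
of the torsor at which the monodromy equals $g_i$. They form a
$Z_i$-torsor, and the $G$-torsor on $L\times S^1$ is induced from it by
$Z_i\times\ZZ\to G$. A branched torsor therefore has a classifying map
$W\to X$. Conversely, a map from a manifold to $X$ can be made
transverse to the subspaces $BZ_i\times\{0\}$, and is then homotopic to
the classifying map of a branched torsor. We apply this to based maps
on $S^3$ and to their homotopies.

\begin{lem} \label{linklem}
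The group $\pi_3(X)$ is the cobordism group of framed links
$L\subset\RR^3$ equipped with a homomorphism $\pi_1(\RR^3-L)\to G$ that
sends the meridians into $c$. \qed
\end{lem}

A cover in $H$ is a branched torsor on $S^2=\CC\cup\{\infty\}$. Its
class
\[
   \lambda\in\pi_2(X)=H_2(X)
\]
depends only on $H$ and maps to $\n\in\ZZ^s$. We call it the
\emph{lifting invariant} of $H$. Let $\M_\lambda$ be the space of maps
$S^2\to X$ of class $\lambda$ that send $\infty$ into $BG$. Evaluation
at $\infty$ is a fibration $\M_\lambda\to BG$. Its fiber is the
component $\Omega^2_\lambda X$ of the double loop space, so we have an
exact sequence
\begin{equation} \label{meq}
  \pi_3(X)\To H_1(\M_\lambda)\To G\ab\to0.
\end{equation}

The group $C$ is central in $G$ and in each $Z_i\times\ZZ$. With the bar
construction as our model for classifying spaces, the topological group
$BC$ thus acts on the pair $(X,BG)$, and hence on $\M_\lambda$. On
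branched torsors, this action is the twist by a $C$-torsor. An orbit
map $BC\to\M_\lambda$ induces a homomorphism
\[
   \theta_\lambda: C\To H_1(\M_\lambda).
\]

\begin{defn}
We set $K_\lambda:=\ker\theta_\lambda$.
\end{defn}

\subsection{The first homology group of the Hurwitz stack}
\label{homology}

Let $\Hur$ be the disjoint union, over $r\geq0$, of the homotopy
quotients of $c^r$ by the Artin braid group on $r$ strings.
Concatenation makes it a topological monoid. The component $\Hur_\g$ of
a tuple $\g$ is a classifying space for the stabilizer of $\g$. If $\g$
belongs to $P$, then $\Hur_\g\simeq P$. We use the following results.

\begin{thm} \label{inputthm}
There is an integer $N\geq1$, depending only on $G$, with the following
properties. Let $\g$ be a tuple in $c$ which generates $G$ and has
$n_i\geq N$ entries in $c_i$, for all $i$.
\begin{enumerate}
\item For each $g\in c$, appending $g$ induces an isomorphism
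  $H_1(\Hur_\g)\cong H_1(\Hur_{\g g})$.
\item The map $H^j(\U_\n,\QQ)\to H^j(\Hur_\g,\QQ)$ is an isomorphism
  for $j\leq2$.
\item The groups $H_1(\Hur_\g)$ and $\pi_3(X)$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is \cite[Theorem 1.4.1]{LL} in degrees $0$ and $1$, and (ii)
is contained in \cite[Theorem 1.4.2]{LL}. For (iii), let $\w$ be the
concatenation of the constant tuples $(g,\ldots,g)$ of length $|G|$,
for $g\in c$. It is central in $\pi_0(\Hur)$, and inverting it inverts
all generators. By \cite[Sections 5.1 and 5.2]{RW}, the group
completion theorem applies to $\Hur$, and $B\Hur$ is homotopy
equivalent to the rack space $Bc$. With (i) we get
\[
  H_1(\Hur_\g)\cong\varinjlim_jH_1(\Hur_{\g\w^j})
  \cong H_1(\Omega_0Bc)=\pi_2(Bc).
\]
By the Classification Theorem of \cite{FRS}, $\pi_2(Bc)$ is the
cobordism group of framed links in $\RR^3$ with a homomorphism from the
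fundamental rack to $c$. Such a homomorphism amounts to a homomorphism
from the link group to $G$ that sends the meridians into $c$. Now apply
Lemma \ref{linklem}.
\end{proof}

We say that $H$ has \emph{many branch points} if $n_i\geq N$ for all
$i$.

\begin{prop} \label{h1prop}
If $H$ has many branch points, there is an isomorphism $H_1(\Hu)\cong
H_1(\M_\lambda)$ that takes the map $C\to H_1(\Hu)$ given by
\eqref{pieq} to $\pm\theta_\lambda$.
\end{prop}

\begin{proof}
The universal cover is a branched torsor on $(EG\times_GP)\times S^2$,
whose branch locus is framed by the coordinate on $\CC$. Its
restriction to $\infty$ is the tautological $G$-torsor on
$EG\times_GP$. So its classifying map is adjoint to a map
\[
   \Phi: EG\times_GP\To\M_\lambda
\]
of fibrations over $BG$. Fix $p\in P$. Over $BC=EG\times_C\{p\}$, the
universal cover is the constant cover, twisted by the universal
$C$-torsor (or its inverse, depending on conventions). Hence $\Phi_*$
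takes $C\to H_1(\Hu)$ to $\pm\theta_\lambda$.

Each of the two fibrations $F\to E\to BG$ has connected fiber, and so
yields an exact sequence
\[
   H_2(G)\To H_1(F)_G\To H_1(E)\To H_1(G)\to0.
\]
It therefore suffices to show that the map $\Phi_*:H_1(P)\to\pi_3(X)$
on the fibers is bijective. These groups are finitely generated, and
they are isomorphic by Theorem \ref{inputthm} (iii). So we only need to
prove surjectivity.

Let $\g$ be the tuple of $p$. The identification
$\pi_1(\Omega^2_\lambda X)=\pi_3(X)$ views a loop as a map on
$[0,1]\times D^2$ and glues it to the constant loop along the boundary.
Thus, in terms of Lemma \ref{linklem}, $\Phi_*$ sends a braid fixing
$\g$ to its closure, with the blackboard framing and the homomorphism
given by $\g$. Appending entries to $\g$ adds split, $0$-framed unknots
to the closure. This does not change the cobordism class.

Now let $a\in\pi_3(X)$. By Alexander's theorem, $a$ is represented by
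the closure of a braid $\beta$ which fixes some tuple $\h$. After
Markov stabilizations, we may assume that the given framing is the
blackboard framing. Choose a tuple $\h'$ in $c$ such that $\h\h'$ has
product one. Letting $\beta$ act on the middle part of $\g\h\h'$, we
obtain a class in $H_1(\Hur_{\g\h\h'})$ with image $a$. By Theorem
\ref{inputthm} (i), this class comes from $H_1(\Hur_\g)=H_1(P)$.
\end{proof}

\subsection{The generic obstruction} \label{generic}

The next lemma is proved in the same way as the asymptotic Picard rank
theorem of \cite{LL}.

\begin{lem} \label{piclem}
If $H$ has many branch points, every $G$-equivariant line bundle on $P$
has finite order.
\end{lem}

\begin{proof}
The group $H^j(\U_\n,\QQ)$ embeds into the cohomology of a hyperplane
complement, so it is pure of weight $2j$. By Theorem \ref{inputthm}
(ii), the same holds for $H^j(P,\QQ)$ if $j\leq 2$. Let $\bar{P}$ be a
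smooth projective compactification of $P$. For reasons of weight, the
restriction $H^j(\bar{P},\QQ)\to H^j(P,\QQ)$ is zero for $j=1,2$. For
$j=1$ this map is injective. Hence $\Pic\bar{P}$ is finitely generated
and embeds into $H^2(\bar{P},\QQ)$ modulo torsion. For $j=2$ the kernel
is spanned by the boundary divisors. It follows that $\Pic P$ is
finite. Finally, the equivariant structures on the trivial bundle form
the group $H^1(G,\OO(P)^\times)$, which is killed by $|G|$.
\end{proof}

\begin{thm} \label{mainthm}
Let $G$ be a finite group, and let $H$ be a component of the Hurwitz
space with many branch points and lifting invariant $\lambda$.
\begin{enumerate}
\item For $\chi\in C^\vee$, the class $\omega_H^\chi\in\Br(\CC(H))$
  vanishes if and only if $\chi$ is trivial on $K_\lambda$. In
  particular, the generic cover is defined over its field of moduli if
  and only if $K_\lambda=1$.
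\item If $K_\lambda=1$, there is a number field $k_0$ such that, for
  every field $k\supset k_0$, every cover in $H(k)$ is defined over
  $k$.
\item There is a family of $G$-covers over $H$ whose classifying map is
  the identity if and only if $\theta_\lambda$ is split injective.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{weightlem} (ii), $\omega_H^\chi=0$ if and only if $\chi$
is the weight of a line bundle on $P$. By Lemma \ref{piclem}, such a
bundle comes from a $G$-equivariant $\mu_m$-torsor, for some $m$. By
Riemann's existence theorem, these torsors correspond to the characters
$\pi_1(\Hu)\to\mu_m$. Up to sign, the weight is the restriction of the
character to $C$. Since $H_1(\Hu)$ is finitely generated, $\chi$
extends to a character of finite order if and only if it is trivial on
the kernel of $C\to H_1(\Hu)$. By Proposition \ref{h1prop}, this kernel
is $K_\lambda$. This proves (i).

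Suppose that $K_\lambda=1$, and choose an equivariant torsor as above
for each $\chi$. These finitely many finite \'etale covers of $P$
descend, with their group actions, to a number field $k_0$. We may
assume that $k_0$ contains the relevant roots of unity. Then (ii)
follows from Lemma \ref{weightlem}.

A family as in (iii) is a section of $\Hu\to H$, that is, a lift of the
$\Gb$-torsor $P\to H$ to a $G$-torsor. It exists if and only if the
central extension \eqref{pieq} splits, which means that $C\to H_1(\Hu)$
has a left inverse. So (iii) follows from Proposition \ref{h1prop} as
well.
\end{proof}

\subsection{Computation of $K_\lambda$} \label{compute}

The action of $BC$ on $X$ induces a bilinear map
\[
   C\times H_2(X)\To H_3(X),\qquad (z,\mu)\mapsto z\times\mu.
\]
Geometrically, $z\times\lambda$ is the class of the branched torsor on
$S^1\times S^2$ given by the mapping torus of $z$ acting on a cover in
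$H$. Its image in the last term of \eqref{h3eq} is $(z^{n_i})_i$. If
this image is trivial, then $z\times\lambda$ lies in $H_3(G,c)$.

\begin{thm} \label{explthm}
If $|C|$ is prime to $|H_2(G,c)|$, then
\[
   K_\lambda=\{\,z\in C\cap[G,G] \mid z\times\lambda=0\,\}.
\]
The inclusion $\subset$ holds without any hypothesis.
\end{thm}

\begin{proof}
We use three homomorphisms on $H_1(\M_\lambda)$. The first is the map
to $G\ab$ in \eqref{meq}. It sends $\theta_\lambda(z)$ to the class of
$z$. The second is induced by the evaluation $\M_\lambda\times S^2\to
X$ and takes values in $H_3(X)$. It sends $\theta_\lambda(z)$ to
$z\times\lambda$, and on $\pi_3(X)$ it is the Hurewicz map. These two
give the inclusion $\subset$.

For the third, let $\Sigma$ be a wedge of $s$ two-spheres. Collapsing
$BG$ and projecting $BZ_i\times D^2$ to $D^2/S^1$ defines a map
$q:X\to\Sigma$. On $H_2$ it is the map to $\ZZ^s$ in \eqref{h2eq}. It
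induces a map $\M_\lambda\to\Omega^2\Sigma$, and hence a homomorphism
$H_1(\M_\lambda)\to\pi_3(\Sigma)$, which equals $q_*$ on $\pi_3(X)$.

Recall that for a simply connected space $W$ there is a natural exact
sequence
\[
   \Gamma(H_2(W))\To\pi_3(W)\To H_3(W)\to0,
\]
where $\Gamma$ is Whitehead's quadratic functor \cite{Wh}. For
$W=\Sigma$ the first map is an isomorphism, so
$\pi_3(\Sigma)=\Gamma(\ZZ^s)$ is torsion free.

Now let $z\in C\cap[G,G]$ satisfy $z\times\lambda=0$. By \eqref{meq},
$\theta_\lambda(z)$ is the image of some $a\in\pi_3(X)$. The Hurewicz
image of $a$ is zero, so $a$ comes from some
$\gamma\in\Gamma(H_2(X))$. Since $\theta_\lambda(z)$ has finite order,
$q_*a=0$. Hence $\gamma$ maps to zero in $\Gamma(\ZZ^s)$. Write
$H_2(X)=A\oplus\Lambda$, where $A=H_2(G,c)$ and $\Lambda$ has finite
index in $\ZZ^s$. Then
\[
   \Gamma(H_2(X))=\Gamma(A)\oplus(A\otimes\Lambda)\oplus\Gamma(\Lambda).
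\]
The last summand injects into $\Gamma(\ZZ^s)$, and the first two are
killed by a power of $|A|$. So $\gamma$ and $\theta_\lambda(z)$ are
killed by a power of $|A|$. As $\theta_\lambda(z)$ is also killed by
$|C|$, it is zero.
\end{proof}

In many cases the group $H_3(G,c)$ does not intervene.

\begin{cor} \label{explcor}
Assume that $|C|$ is prime to $|H_2(G,c)|$, and that one of the
following conditions holds.
\begin{enumerate}
\item The orders of the $g_i$ are prime to $|C|$.
\item The group $G$ is perfect, and $C\cap[Z_i,Z_i]=1$ for all $i$.
\end{enumerate}
Then $K_\lambda=\{\,z\in C\cap[G,G]\mid z^{n_i}\in[Z_i,Z_i]\text{ for
all }i\,\}$.
\end{cor}

\begin{proof}
Suppose that $z^{n_i}\in[Z_i,Z_i]$ for all $i$. We have to show that
$z\times\lambda=0$. By bilinearity and our first assumption,
$z\times\mu$ depends only on the image of $\mu$ in $\ZZ^s$. Let
$\epsilon_1,\ldots,\epsilon_s$ be the standard basis of $\ZZ^s$.

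In case (i), let $e$ be the least common multiple of the orders of the
$g_i$. The tuple $(g_i,\ldots,g_i)$ of length $e$ defines a branched
torsor on $S^2$, whose class $\mu_i$ maps to $e\epsilon_i$. The group
$Z_i$ acts on this torsor by automorphisms, which gives a map
$BZ_i\times S^2\to X$. Hence $y\mapsto y\times\mu_i$ extends from $C$
to a homomorphism $Z_i\to H_3(X)$. It follows that
\[
   e\,(z\times\lambda)=\sum_i z^{n_i}\times\mu_i=0.
\]
This suffices, because $e$ is prime to $|C|$.

In case (ii), each $\epsilon_i$ lifts to some $\mu_i\in H_2(X)$, by
\eqref{h2eq}, and $z^{n_i}=1$. Hence
$z\times\lambda=\sum_iz^{n_i}\times\mu_i=0$.
\end{proof}

In the following examples, $C=\{\pm1\}$ and $H$ has many branch points.

\begin{exa}
Let $G=\SL_2(\ell)$, with $\ell\geq5$ prime, and let the classes $c_i$
be noncentral. The group $G$ is perfect with trivial Schur multiplier,
and the $Z_i$ are abelian. So the generic cover is defined over its
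field of moduli if and only if at least one $n_i$ is odd.
\end{exa}

\begin{exa}
Let $G=\tilde{A}_n$, with $n\geq5$, and let $c$ consist of the lifts of
order $3$ of the $3$-cycles. The Schur multiplier of $G$ has order $1$
or $3$, and $Z_1$ is the preimage of $A_3\times A_{n-3}$. For $n=5,6$
this group is abelian. The generic cover is then defined over its field
of moduli if and only if the number of branch points is odd. For
$n\geq7$ the group $Z_1$ contains a quaternion group with center $C$.
Then $K_\lambda=C$, and the generic cover is never defined over its
field of moduli.
\end{exa}

\begin{exa}
The class in $H_3(G,c)$ cannot be ignored in general. Let $G=\SL_2(5)$,
let $c_1$ be the class of elements of order $3$, and let $c_2=\{-1\}$.
Take $n_1$ even and $n_2$ odd. Then $z=-1$ lies in $[G,G]$, and
$z^{n_i}\in[Z_i,Z_i]$ for $i=1,2$. Let $V$ be a faithful representation
of $G$ of dimension $2$. For $f:Y\to\PP^1$ in $H$, each branch point
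contributes $-1$ to the degree of the bundle $(f_*\OO_Y\otimes V)^G$,
which has no global sections. So the spaces $(H^1(Y,\OO_Y)\otimes V)^G$
form a bundle on $P$ of nontrivial weight and of odd rank $n_1+n_2-2$.
Hence $\omega_H=0$. By Theorems \ref{mainthm} and \ref{explthm},
$z\times\lambda$ is the element of order $2$ in $H_3(G,c)=\ZZ/120$.
\end{exa}


\section{Galois covers over henselian fields}

In Section \ref{hm} we construct components on which the obstruction is
as general as possible. In Section \ref{index} we compute its index
there. Section \ref{padic} gives the consequences for $p$-adic fields
and for number fields.

\subsection{Twisted Harbater--Mumford covers} \label{hm}

Let $e$ be the exponent of $G$. We assume that $c$ is stable under
$g\mapsto g^a$ for all $a$ prime to $e$; for instance, $c=G-\{1\}$. For
$m\geq1$, let $h_1,\ldots,h_\nu$ be a list in which each element of $c$
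occurs $m$ times. Let $P_m\to H_m$ be the components containing the
tuple
\begin{equation} \label{hmeq}
   (h_1,h_1^{-1},\ldots,h_\nu,h_\nu^{-1}).
\end{equation}
They do not depend on the order of the list, because two adjacent
blocks with product one can be exchanged by a braid.

Recall from \cite{Pop} that a field $k$ is \emph{large} if every
$k$-variety with a $k((t))$-point has a $k$-point, and that henselian
fields are large.

\begin{thm} \label{hmthm}
The component $P_m$ is defined over $\QQ$. Let $T$ be a $\Gb$-torsor
over a field $k$.
\begin{enumerate}
\item There is $f\in H_m(k((t)))$ with $P_f\cong T\otimes_kk((t))$.
\item If $k$ is large, there is $f\in H_m(k)$ with $P_f\cong T$.
\end{enumerate}
Thus, over a large field, the f.o.d.-obstructions of $G$-covers are
exactly the classes in the image of $\delta$, and all of them occur on
$H_m$.
\end{thm}

\begin{proof}
Let $G_T$ be the inner twist of $G$ by $T$. The homomorphisms $\mu_e\to
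G_T$ that send the primitive $e$th roots of unity into $c$ form a
finite \'etale $k$-scheme of degree $|c|$. Let $\Spec E$ be the
disjoint union of $m$ copies of it, and let $\iota:\mu_{e,E}\to
G_{T,E}$ be the tautological homomorphism. Choose a generator $a$ of
the $k$-algebra $E$. It embeds $\Spec E$ into the affine line, with
coordinate $x$.

Let $\mathcal{X}$ be the blow-up of $\PP^1_{k[[t]]}$ along the
subscheme $\Spec E$ of the special fiber. The special fiber of
$\mathcal{X}$ is the union of $\PP^1_k$ and $\PP^1_E$. On the latter,
$w=(x-a)/t$ is a coordinate, and the nodes lie at $w=\infty$. The
sections $x=a$ and $x=a+t$ define a divisor $D$ in the smooth locus of
$\mathcal{X}$. It is \'etale over $k[[t]]$ and meets $\PP^1_E$ at $w=0$
and $w=1$.

On $\PP^1_E$, push out the $\mu_e$-cover $y^e=1-1/w$ along $\iota$. The
point $y=1$ trivializes the resulting $G_T$-cover at $w=\infty$, so we
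can glue it to the trivial $G_T$-torsor on $\PP^1_k$. We obtain a
$G_T$-cover of the special fiber, tame along $D$ and \'etale elsewhere.
Such a cover lifts uniquely to $\mathcal{X}$, together with the group
action, see \cite{We2}. The unit point above $x=\infty$ lifts by
Hensel's lemma. On the generic fiber we get a pointed $G_T$-cover over
$K=k((t))$.

A point of $T(\bar{K})$ identifies $G_T$ with $G$, and so turns this
cover into a pointed $G$-cover. Its branch points form $m|c|$ clusters
of two. The special fiber is trivial over $\PP^1_k$ and induced from a
cyclic cover over each exceptional line. By van Kampen's theorem, the
Hurwitz description is therefore of the form \eqref{hmeq}, compare
\cite{Fr} and \cite[Section 2.3]{We}. In particular, the cover is
connected and belongs to $P_m$.

For $k=\QQ$ and trivial $T$ we get a $\QQ((t))$-point, which shows that
$P_m$ is defined over $\QQ$. In general, changing the point of
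$T(\bar{K})$ by $g\in\Gb$ conjugates the identification of $G_T$ with
$G$, which amounts to moving the marked point by $g$. We have thus
constructed a $\Gb$-equivariant $K$-morphism $T_K\to P_m$. This is (i).
Such a morphism is a $K$-point of the twist of $P_m$ by $T$. This twist
is a $k$-variety, so (ii) follows.
\end{proof}

\subsection{The index} \label{index}

Let $k_0$ and $d(\chi)$ be as in Section \ref{weights}.

\begin{thm} \label{indexthm}
For all $m\geq1$ and $\chi\in C^\vee$, the class
$\omega_{H_m}^\chi\in\Br(k_0(H_m))$ has index $d(\chi)$. If $C$ is
cyclic and $\chi$ is faithful, then every $G$-cover with field of
moduli $k\supset k_0$ is defined over an extension of $k$ of degree
dividing $d(\chi)$, and the generic cover in $H_m$ is defined over no
extension of smaller degree.
\end{thm}

\begin{proof}
Let $W$ be a faithful representation of $\Gb$ over $k_0$, and let $T$
be the generic fiber of $W\to W/\Gb$, a torsor over $k=k_0(W)^{\Gb}$.
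By a theorem of Karpenko and Merkurjev \cite[Theorem 4.4]{KM},
$\delta(T)^\chi$ has index $d(\chi)$. The index does not change when
$k$ is replaced by $k((t))$. By Theorem \ref{hmthm} (i), some point of
$H_m$ therefore has $\ind\omega(f)^\chi=d(\chi)$. The first assertion
now follows from Lemma \ref{weightlem} (i).

For any cover with field of moduli $k\supset k_0$, the bundles
$V\otimes\OO_{P_f}$ show that $\ind\omega(f)^\chi$ divides $d(\chi)$.
If $\chi$ is faithful, the fields of definition containing $k$ are the
splitting fields of $\omega(f)^\chi$. Their least degree is the index.
\end{proof}

\begin{exa}
Let $G$ be extraspecial of order $p^{2n+1}$, and $k_0=\CC$. The generic
cover in $H_m$ needs an extension of degree $p^n$ of its field of
moduli, although the center has order $p$.
\end{exa}

\subsection{$p$-adic fields and number fields} \label{padic}

Over a $p$-adic field, Theorem \ref{hmthm} reduces the existence of
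obstructed covers to group theory.

\begin{cor}
Let $k$ be a $p$-adic field whose residue field has $q$ elements, and
assume that $p\nmid|G|$. There is a $G$-cover with field of moduli $k$
and no model over $k$ if and only if there are $a,b\in G$ such that
$bab^{-1}a^{-q}$ lies in $C$ but not in $C^{q-1}$.
\end{cor}

\begin{proof}
A homomorphism from the absolute Galois group of $k$ to $G$ or $\Gb$ is
tame. It is thus a pair $(a,b)$ with $bab^{-1}=a^q$. Given such a pair
in $\Gb$, changing its lifts to $G$ multiplies $bab^{-1}a^{-q}\in C$ by
an arbitrary element of $C^{q-1}$. Now apply Theorem \ref{hmthm}.
\end{proof}

\begin{exa}
Theorem \ref{hmthm} also applies if $p$ divides $|G|$. Suppose that $G$
contains a quaternion group of order $8$ with center $C$, as do
$\SL_2(\ell)$ and $\tilde{A}_n$. By Witt's formula, the biquadratic
algebra given by $a,b\in k^\times$ is mapped by $\delta$ to
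$(-a,-b)+(-1,-1)$. This is nonzero for suitable $a,b$ in any $p$-adic
field. So, at the price of more branch points, the examples of
\cite{We} extend to these groups and to all primes $p$.
\end{exa}

\begin{thm} \label{factorthm}
Every $G$-cover of $\PP^1$ over $\QQb$ is defined over its field of
moduli if and only if the center of $G$ is a direct factor of $G$.
\end{thm}

\begin{proof}
If $C$ is a direct factor, then $\delta=0$. Suppose that it is not. For
some prime $p$, the $p$-part of the class of $G$ in $H^2(\Gb,C)$ is
nonzero, and it stays nonzero on a Sylow $p$-subgroup. So if $S$ is a
Sylow $p$-subgroup of $G$, then $C_p:=C\cap S$ is not a direct factor
of $S$. Equivalently, $C_p\to S\ab$ is not split injective. A pure
subgroup of a finite abelian group is a direct summand. Hence there is
a power $q>1$ of $p$ such that this map is not injective modulo $q$th
powers. In other words, there is an element
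\[
   z=a^q\,[u_1,v_1]\cdots[u_l,v_l]\;\in\; C_p-C_p^q,
   \qquad a,u_j,v_j\in S.
\]

Let $k$ be an unramified extension of $\QQ_p(\mu_q)$ of odd degree
greater than $2l$. By theorems of Demushkin and Serre \cite{Se}, the
maximal pro-$p$ quotient of its absolute Galois group has
$d=[k:\QQ_p]+2$ generators and the single relator
\[
  \begin{cases}
    x_1^q\,[x_1,x_2][x_3,x_4]\cdots[x_{d-1},x_d] & \text{if } q\neq2,\\
    x_1^2x_2^4\,[x_2,x_3][x_4,x_5]\cdots[x_{d-1},x_d] & \text{if } q=2.
  \end{cases}
\]
Send $x_1$ to $a$, the last $2l$ generators to
$u_1,v_1,\ldots,u_l,v_l$, and the others to $1$. The relator goes to
$z$, so we obtain a homomorphism to $S/C_p\subset\Gb$. A lift to $G$
would take values in $SC$, and would project to a lift with values in
$S$. But changing the images of the generators by elements of $C_p$
changes the image of the relator only by an element of $C_p^q$. So
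there is no lift.

The algebraic closure $k'$ of $\QQ$ in $k$ is henselian and has the
same absolute Galois group as $k$. By Theorem \ref{hmthm} (ii), there
is a $G$-cover over $\QQb$ whose field of moduli lies in $k'$ and which
has no model over $k'$.
\end{proof}


\end{document}
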